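\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\title[Wave decay on convex hypersurfaces]{Spectral inequality and logarithmic wave decay on boundaries of convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Lebeau--Robbiano spectral inequality, with the optimal factor $e^{C\lambda}$, on the boundary of an arbitrary convex body in any dimension. No regularity beyond convexity is assumed, and the constant involves no upper bound on the curvature. Null controllability of the heat equation and logarithmic decay of damped waves follow. The main step is a three-ball inequality that holds uniformly across edges and vertices. Where the hypersurface is flat at the scale of the wavelength, we use a Carleman estimate on a convex set of arbitrary shape. Elsewhere we use a Liouville theorem, proved by induction on the dimension of the normal cone.
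\end{abstract}

\maketitle

\section{Introduction}

This article concerns decay and control for the equations
\begin{gather}
(\partial_t^2-\Delta+a\,\partial_t)u=0,\qquad (u,\partial_tu)|_{t=0}=(u_0,u_1),\label{wave}\\
(\partial_t-\Delta)z=\mathbf 1_{\cO}\,k,\qquad z|_{t=0}=z_0,\label{heat}
\end{gather}
on the boundary $\Sigma$ of a convex body $\mathcal K\subset\R^{n+1}$, $n\ge2$. Locally $\Sigma$ is the graph of a convex function $f$, with metric $g=I+df\otimes df$. The Laplacian $\Delta\le0$ is defined by the Dirichlet form of $g$. The metric may be discontinuous on a dense set, and $\Sigma$ may have edges of every dimension.

We normalize the body by
\begin{equation}\label{radii}
B(0,1)\subset\mathcal K\subset B(0,R),
\end{equation}
and take $\cO=\Sigma\cap B(X_0,r)$ with $X_0\in\Sigma$ and $r>0$. The damping $a\in L^\infty(\Sigma)$ is nonnegative, and bounded below on $\cO$ by a positive constant.

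\begin{theorem}\label{brief}
There is $C=C(n,R,r)$ such that, for every convex body obeying \eqref{radii}, every $\lambda\ge0$, and every $\phi$ in the range of $\mathbf 1_{[0,\lambda^2]}(-\Delta)$,
\begin{equation}\label{spec}
\|\phi\|_{L^2(\Sigma)}\le Ce^{C\lambda}\|\phi\|_{L^2(\cO)}.
\end{equation}
For all $T>0$ and $z_0\in L^2(\Sigma)$ there is a control with $\|k\|_{L^2((0,T)\times\cO)}\le Ce^{C/T}\|z_0\|_{L^2}$ for which the solution of \eqref{heat} vanishes at time $T$. Finally, there is $C'=C'(\Sigma,a)$ such that solutions of \eqref{wave} satisfy
\begin{equation}\label{decay}
\|\nabla u(t)\|_{L^2}+\|\partial_tu(t)\|_{L^2}\le\frac{C'}{\log(2+t)}\big(\|\Delta u_0\|_{L^2}+\|u_1\|_{H^1}\big),\qquad t\ge0.
\end{equation}
\end{theorem}

The closest earlier results are those of Burq and Moyano, who treat Lipschitz metrics \cite{BM1,BM2}, and of Deleporte, Lagac\'e and Rouveyrol, whose spectral inequality is uniform under a two-sided bound on the sectional curvature \cite{DLR}. Those works allow general manifolds and measurable observation sets. Theorem \ref{brief} is restricted to convex hypersurfaces, but it needs neither continuity of the metric nor an upper curvature bound. To our knowledge, the uniformity in \eqref{spec} is new even for smooth convex bodies. Spherical harmonics concentrating on a great circle show that the order of the factor $e^{C\lambda}$ and the rate in \eqref{decay} cannot be improved.

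On smooth manifolds, \eqref{spec} goes back to Donnelly and Fefferman \cite{DF} for single eigenfunctions. For sums it is due to Lebeau and Robbiano \cite{LR} and Jerison and Lebeau \cite{JL}. The decay \eqref{decay} is due to Lebeau \cite{Le}. These results rest on quantitative unique continuation, which holds for Lipschitz metrics \cite{AKS} and can fail for H\"older metrics when $n\ge3$ \cite{Pl}. For less regular metrics, some geometric structure must therefore be used.

It is a long-standing question whether a lower curvature bound is such a structure. Deng and Zhao \cite{DZ} point out that little is known even for Alexandrov spaces, of which convex hypersurfaces are the model examples. They prove weak unique continuation on $\mathrm{RCD}(K,2)$ spaces, and show that strong unique continuation can fail on $\mathrm{RCD}(K,N)$ spaces with $N\ge4$. Under a lower Ricci bound, Rose and Tautenhahn \cite{RT} obtain a spectral inequality at low energies. Xu \cite{Xu} proves three circles theorems under assumptions on the tangent cones at infinity.

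\subsection{Statement of main theorem and strategy of proof}

In Section \ref{s:brief} we deduce Theorem \ref{brief} from the following local result.

\begin{theorem}\label{main}
Let $n\ge2$ and $L>0$. There are $C>0$ and $\alpha\in(0,1)$, depending only on $n$ and $L$, with the following property. Let $f:\R^n\to\R$ be convex and $L$-Lipschitz, and let $u$ be a bounded harmonic function on the graph of $f$ over $\{|x|<3\}$. Then
\begin{equation}\label{three}
\sup_{|x|<2}|u|\le C\Big(\sup_{|x|<1}|u|\Big)^{\alpha}\Big(\sup_{|x|<3}|u|\Big)^{1-\alpha}.
\end{equation}
\end{theorem}

We argue by contradiction, using limits $\psi$ of $\tau^{-1}\log|u|$ as $\tau\to\infty$. We call these limits profiles. They are half-relaxed limits in the sense of Barles and Perthame \cite{BP}. In this language, a Carleman estimate says that $\psi+\Phi$ has no local maximum when $\Phi$ is a suitable weight. Lemma \ref{contact} is a statement of this kind at arbitrary points of a convex hypersurface.

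To prove it, we first find a convex set on which the weighted solution concentrates. This step is a variant of Wolff's lemma on measures \cite{Wo}. If the set is much wider than the wavelength $1/\tau$ in every direction, we test the equation against a solution of the constant coefficient problem, built by H\"ormander's method \cite[Sections 7.3 and 10.3]{Ho}. The error involves the mean curvature, which is only a measure. We can control it because it has a sign.

If the set is not wide, a blow-up gives an exponentially bounded solution on a convex graph that is not a hyperplane. Section \ref{s:profiles} excludes such solutions. We follow the approach to decay rates of Froese and Herbst \cite{FH}, with Lemma \ref{contact} in place of a Mourre estimate. At infinity the graph has smaller normal cones, so the argument closes by induction, as in Federer's dimension reduction.

\subsection{Future directions}

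We do not prove \eqref{spec} on general Alexandrov spaces. The embedding is used through the fact that, over a tangent plane, $g-I$ is quadratic in the slope. Our constants come from compactness and are not explicit. It would also be interesting to replace $\cO$ by a set of positive measure.

\subsection{List of notations}

\begin{itemize}
\item A \emph{convex hypersurface} $\Sigma\subset\R^{n+1}$ is the boundary of a closed convex set with nonempty interior. Its intrinsic distance is $d$. We write $\Sigma_j\to\Sigma$ for local Hausdorff convergence of the convex sets.
\item $\cN(X)$ is the set of inner unit normals of supporting hyperplanes at $X$. The \emph{rank} of $X$ is $\dim\operatorname{span}\cN(X)-1$. A vector $q$ is \emph{inward at $X$} if $q\cdot N>0$ for all $N\in\cN(X)$. We put $q_N=q-(q\cdot N)N$.
\item A \emph{convex graph} is, in some orthonormal coordinates, the graph of a Lipschitz convex function on $\R^n$. Its rank is the dimension of the span of all its normals, minus one. A vector $q$ is \emph{inward} for it if $\inf q\cdot N>0$, the infimum being over all its normals.
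\item A bounded open convex set $K\subset\R^n$ has a John ellipsoid $\mathcal E$, with $\mathcal E\subset K\subset n\mathcal E$. Dilates $tK$ are taken about the center of $\mathcal E$.
\item $\langle X\rangle=(1+|X|^2)^{1/2}$. The product $\zeta\cdot\zeta$ is bilinear, while a quadratic form $Q\ge0$ is extended to complex vectors by $Q(\eta+i\xi)=Q(\eta)+Q(\xi)$.
\end{itemize}

\section{Control of profiles at all points}\label{s:profiles}

Standard facts about convex hypersurfaces and elliptic estimates are collected in Appendix \ref{app}. We pass to subsequences without comment.

\subsection{Profiles and contact points}

Let $\Sigma_j\to\Sigma$, $\tau_j\to\infty$ and $E_j\to E\in\C$, and let $U\subset\R^{n+1}$ be open. Let $u_j$ be functions with values in Hilbert spaces. We assume that for each $U'\Subset U$ and large $j$, we have $u_j\in H^1(\Sigma_j\cap U')$ and
\begin{equation}\label{approx}
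|(\Delta+\tau_j^2E_j)u_j|\le o(\tau_j^{3/2})|u_j|\quad\text{on }\Sigma_j\cap U'.
\end{equation}
For $X\in\Sigma\cap U$ put
\[
\psi(X)=\sup\big\{\limsup\tau_j^{-1}\log|u_j(X_j)|:\ \Sigma_j\ni X_j\to X\big\}.
\]
If $\psi<+\infty$ everywhere, we call $\psi$ a \emph{profile of energy $E$}. It is upper semicontinuous. We write $Z(\psi)$ for the relative closure of $\{\psi>-\infty\}$.

Profiles are preserved by adding constants, by rigid motions, and by the dilations $\psi\mapsto t\psi(\cdot/t)$. Profiles of energy zero are also preserved by multiplication by positive constants. Multiplying by small constants and taking a diagonal sequence gives the following property.

\begin{itemize}
\item[(D)] Let $\psi^i\le0$ be profiles of energy zero on $\Sigma^i\to\Sigma$, and let $Z(\psi^i)\ni X^i\to X$. Then there is a profile $\psi\le0$ of energy zero on $\Sigma$ with $\psi(X)=0$, such that each point of $Z(\psi)$ is a subsequential limit of points of $Z(\psi^i)$.
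\end{itemize}
In particular, a profile $\psi\le0$ of energy zero can be replaced by one that vanishes at any chosen point of $Z(\psi)$, without enlarging $Z(\psi)$.

We shall prove the following Liouville property by induction on $m$. It is vacuous for $m=0$.

\begin{itemize}
\item[$(\mathrm L_m)$] Let $\Sigma$ be a convex graph of any dimension, with rank between $1$ and $m$. Let $q$ be inward and $E\in\C$. If $(\Delta+E)u=0$ on $\Sigma$ and $|u|\le C\langle X\rangle^Ce^{-q\cdot X}$, then $u=0$.
\end{itemize}

The next lemma is proved in Section \ref{s:carleman}. That proof uses Lemma \ref{rankone}, but no other result of this section.

\begin{lemma}\label{contact}
For $0<c<1$ there is $\ep=\ep(n,c)\in(0,1)$ with the following property. Let $\psi$ be a profile of energy $E$ with $0\in\Sigma$ and $\psi(0)=0$. Let $|E|,|q|\le1/c$ and $q\cdot N\ge c$ for all $N\in\cN(0)$. Let $Q\ge0$ be a quadratic form on $\R^{n+1}\times\R$. Assume either that
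\begin{itemize}
\item[(i)] $\omega=0$, the origin has rank at most $m$, and $(\mathrm L_m)$ holds; or that
\item[(ii)] $\omega=d(P,0)-d(P,\cdot)$ with $1/\ep\le d(P,0)<\infty$, and the origin has rank at most one.
\end{itemize}
Suppose that, near the origin,
\begin{equation}\label{touch}
\psi+q\cdot X+\omega+Q(X,\omega)\le\ep|X|^2.
\end{equation}
Then there are $N\in\cN(0)$, $\vartheta\in N^\perp$ and $\zeta\in N^\perp\otimes\C$, with $\vartheta=0$ in case {\rm(i)} and $|\vartheta|=1$ in case {\rm(ii)}, such that
\begin{equation}\label{char}
|\re\zeta-q_N-\vartheta|\le c,\qquad|\zeta\cdot\zeta+E|+Q(\zeta,\vartheta\cdot\zeta)\le c.
\end{equation}

In case {\rm(i)} there are also, along a subsequence, points $\Sigma_j\ni X_j\to0$ with $u_j(X_j)\ne0$, and vectors $N_j\to N$ and $q_j\to\tilde q$ with $|\tilde q-q|\le c/2$, such that:
\begin{itemize}
\item[(a)] $\tau_j(\Sigma_j-X_j)$ converges to a hyperplane;
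\item[(b)] $N_j\cdot(X-X_j)\ge-C/\tau_j$ on $\Sigma_j$;
\item[(c)] in a fixed neighborhood of the origin,
\[
|u_j(X)|\le C\langle\tau_j(X-X_j)\rangle^{n}\,e^{-\tau_jq_j\cdot(X-X_j)+3\tau_j|X-X_j|^2}\,|u_j(X_j)|.
\]
\end{itemize}
\end{lemma}

\subsection{Points of rank at most one}

\begin{lemma}\label{rankone}
Let $\Sigma$ be a convex graph of rank at most one, let $q$ be inward, and let $\omega$ be convex along geodesics. Suppose that $u\ne0$, $(\Delta+E)u=0$, and $|u|\le C\langle X\rangle^Ce^{-q\cdot X-\omega}$. Then $\Sigma$ is a hyperplane and $\omega$ is affine. In particular, $(\mathrm L_1)$ holds.
\end{lemma}

\begin{proof}
The graph is a cylinder over a plane curve, so it is isometric to $\R^n$. In the flat coordinate $z$, the function $q\cdot X$ is convex, and it is affine only if $\Sigma$ is a hyperplane.

If the conclusion fails, $q\cdot X+\omega$ has two supporting affine functions with different slopes. Let $\eta$ be the mean of these slopes. After a rotation, $w=e^{\eta\cdot z}u$ satisfies $|w|\le C\langle z\rangle^Ce^{-\beta|z_1|}$ with $\beta>0$. Thus $\hat w(\xi_1,\xi')$ is analytic in $\xi_1$, with values in tempered distributions in $\xi'$. It is annihilated by the polynomial $(i\xi-\eta)\cdot(i\xi-\eta)+E$. For each $\xi_0'$, this polynomial is nonzero near some point $(\xi_1,\xi_0')$. By analyticity $\hat w$ vanishes near $\R\times\{\xi_0'\}$. Hence $u=0$, a contradiction.
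\end{proof}

\begin{lemma}\label{hopf}
Let $\psi$ be a profile of energy zero on a connected set $\Sigma\cap U$, with $Z(\psi)\ne\Sigma\cap U$. Then $Z(\psi)$ has empty interior, and all its points have rank at least two.
\end{lemma}

\begin{proof}
Suppose that a boundary point $X_0$ of $Z=Z(\psi)$ has rank at most one. We may assume that $\psi\le0$ near $X_0$. Take points $P_i\to X_0$ outside $Z$, and blow up about $P_i$ at the scale $\operatorname{dist}(P_i,Z)$. By (D) we obtain a profile $\psi'\le0$ on a convex graph of rank at most one. The set $Z(\psi')$ is nonempty and omits a point $P$.

Fix an inward vector $q$ with $|q|=1/4$, and a small $c$. Move to the origin a point where $q\cdot X-d(P,X)$ attains its maximum on $Z(\psi')$, and dilate so that $d(P,0)\ge1/\ep$. By (D) we may assume that $\psi'(0)=0$.

Let $\omega$ be as in case (ii), and put $t=q\cdot X+\omega$. Near the origin we have $-1\le t\le0$ on $Z(\psi')$, and so $\psi'+t+t^2\le0$. Lemma \ref{contact} gives $\zeta$ with
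\[
|\re\zeta-q_N-\vartheta|\le c,\qquad|(q_N+\vartheta)\cdot\zeta|^2\le c.
\]
Since $|q_N+\vartheta|\ge3/4$, this is impossible for small $c$.

Thus $\partial Z$ consists of points of rank at least two. These form a set of zero $(n-1)$-dimensional measure \cite[Theorem 2.2.5]{Sc}. A closed set with this property has empty interior and does not disconnect $\Sigma\cap U$. Hence $Z=\partial Z$.
\end{proof}

\subsection{Absence of contact at singular points}

\begin{lemma}\label{smooth}
Assume $(\mathrm L_m)$. Let $\psi$ be a profile, and let $\Phi$ be a $C^2$ function on an open subset of $\R^{n+1}$. Suppose that $\psi+\Phi$ has a finite local maximum at a point of rank at most $m$, and that $\nabla\Phi$ is inward there. Then the point has rank zero.
\end{lemma}

\begin{proof}
Let the point be the origin, with $\psi(0)=0$, and suppose that its rank is positive. Let $V=\operatorname{span}\cN(0)$, and write $X^V$ for the orthogonal projection onto $V$. A vector $q_*\in V$ lies in the relative interior of the cone $\mathcal C=[0,\infty)\cN(0)$ exactly when $q_*\cdot X\ge c_0|X^V|$ on $\Sigma$ for some $c_0>0$.

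\emph{Step 1: the weight grows in all directions of $V$.} Fix such a $q_*$, and put $q_0=\nabla\Phi(0)-\beta q_*$ with $\beta>0$ small. Every $q\in q_0+V$ close to $q_0$ is inward at the origin, and near the origin
\[
\psi+q\cdot X+\tfrac12\beta c_0|X^V|\le C|X|^2.
\]
Given any $\ep$, a dilation turns this into \eqref{touch} with $\omega=0$ and $Q=|X^V|^2$. By \eqref{char}, for each small $c$ there is $N\in\cN(0)$ with
\begin{equation}\label{nearN}
|q^V-(q\cdot N)N|\le2\sqrt c.
\end{equation}
Hence $q^V\in\mathcal C$ for all these $q$. So $q_0^V$ lies in the relative interior of $\mathcal C$.

\emph{Step 2: blow-up at the scale where the edge is rounded.} Apply Lemma \ref{contact} as above, with $q=q_0$ and a small $c$. Choose coordinates $(s,y,X_{n+1})$ in which $V=\{s=0\}$ and $\tilde q=(a,0,b)$ with $b>0$. The variable $y$ has positive dimension.

By Step 1, near the origin $\Sigma$ is the graph of an $L$-Lipschitz function $f\ge2c_1|y|$. Here $L$, $c_1$, and the bounds for $a$, $b$ and $1/b$ are independent of $c$. Decrease $c_1$ so that $c_1L\le1/10$. By \eqref{nearN}, we can then fix $c$ so that the hyperplane $N^\perp$ has slope at most $c_1/10$.

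Translate $X_j$ to the origin, and let $f_j$ describe $\Sigma_j$. By convexity, $\min_{|y|=r}f_j(0,y)/r$ is nondecreasing in $r$. Let $r_j$ be the infimum of the $r$ for which it is at least $c_1$. Then $r_j\to0$, and $\tau_jr_j\to\infty$ by (a).

Blow up at the scale $r_j$. The normals of the limit lie in $V$, so it is the graph of a convex function $f^\flat(y)$. By the choice of $r_j$ and by (b),
\[
f^\flat(y)\ge c_1|y|\ \text{ for }|y|\ge1,\qquad f^\flat(y)\ge-c_1|y|/10\ \text{ for all }y,
\]
and $f^\flat(y_0)=c_1$ for some unit vector $y_0$. By (c), the parameters $\tau_jr_j$ give a profile $\psi^\flat$ with
\[
\psi^\flat(0)=0,\qquad\psi^\flat+a\cdot s+bf^\flat\le0.
\]

\emph{Step 3: a second contact.} Let $c'$ be small and $\ep'=\ep(n,c')$. Put
\[
\Phi^\flat=a\cdot s-\ep'|s|^2+b\Big(\frac{X_{n+1}}4-\frac{c_1}2\,y_0\cdot y+\frac{c_1}{100}|y|^2\Big).
\]
On the graph, the bracket is a convex function $h(y)$, and
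\[
\psi^\flat+\Phi^\flat\le b(h-f^\flat)-\ep'|s|^2.
\]
The right side is negative for $1\le|y|\le2$, and the left side vanishes at the origin. So the left side has a nonnegative local maximum at a point $X_1$ with
\[
|y_1|<1,\qquad\ep'|s_1|^2\le C,\qquad h(y_1)\ge f^\flat(y_1)\ge-c_1/10.
\]
Since $h(y_0)\le-c_1/5$, every subgradient of $h$ at $y_1$ has length at least $c_1/20$.

The vector $q'=\nabla\Phi^\flat(X_1)$ is bounded and inward, uniformly in $c'$, because $c_1L\le1/10$. Apply Lemma \ref{contact} at $X_1$ with $Q=bc_1|y|^2/100$. It gives $N'\in\cN(X_1)$ such that the $y$-component of $q'_{N'}$ is $O(\sqrt{c'})$. The vector $(q'_{N'})^V$ lies in a supporting hyperplane of the graph of $f^\flat$, so its length is also $O(\sqrt{c'})$. This says that $h$ has a subgradient of length $O(\sqrt{c'})$ at $y_1$. For small $c'$ we have a contradiction.
\end{proof}

\subsection{The Liouville property in every rank}

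A convex graph of rank $m$ is an orthogonal product $W\times Y$. Here $W$ is a linear space, and $Y\subset\R^{m+1}$ is a convex graph bounding a set that contains no line. As $t\to\infty$, the hypersurfaces $t^{-1}Y$ converge to the boundary $Y_\infty$ of the recession cone $\mathcal C_\infty$ of that set. Vectors inward for $Y$ are inward for $Y_\infty$. Put $\rho_E=|\re\sqrt{-E}|$.

\begin{lemma}\label{infinity}
Assume $(\mathrm L_{m-1})$. Let $\psi$ be a profile of energy $E$ on $Y_\infty\setminus\{0\}$, let $q$ be inward, and let $\rho>0$. Suppose that $\psi+q\cdot X+\rho|X|$ has a finite local maximum at a unit vector $X$. Then $\cN(X)$ consists of one vector $N$, and
\begin{equation}\label{crit}
q=(\pm\rho_E-\rho)X+tN\quad\text{for some }t>0.
\end{equation}
\end{lemma}

\begin{proof}
The normals at $X$ are orthogonal to $X$. So $X$ has rank at most $m-1$, and $q+\rho X$ is inward at $X$. By Lemma \ref{smooth} the rank is zero.

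Apply Lemma \ref{contact}, with $Q$ equal to half the Hessian of $\rho|X|$, and let $c\to0$. The vectors $\zeta$ stay bounded. In the limit, $\zeta=zX$ with $z^2=-E$, and $\re\zeta=q_N+\rho X$.
\end{proof}

\begin{proposition}\label{liouville}
Property $(\mathrm L_m)$ holds for every $m$.
\end{proposition}

\begin{proof}
Let $m\ge2$ and assume $(\mathrm L_{m-1})$. Suppose that $u\ne0$ violates $(\mathrm L_m)$ on $W\times Y$, with inward vector $(a,q_0)$. We write $s\in W$ and $X\in Y$.

\emph{Step 1: removal of the flat factor.} We claim that there are $E'\in\C$, an inward $q_1$, a number $\rho_1>0$, and a function $v\ne0$ on $Y$, such that
\begin{equation}\label{reduced}
(\Delta+E')v=0,\qquad|v|\le Ce^{-\Phi},\qquad\Phi=q_1\cdot X+\rho_1|X|.
\end{equation}
Since $Y$ bounds a set without lines, there is $q_*$ with $q_*\cdot X\ge|X|-C$ on $Y$. Fix a small $\rho_1$. Every $q_1$ in the ball $B(q_0-3\rho_1q_*,\rho_1)$ is inward and gives
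\begin{equation}\label{room}
\Phi\le q_0\cdot X-\rho_1|X|+C\quad\text{on }Y.
\end{equation}
If $W=\{0\}$, the claim follows with $v=u$.

Otherwise let $k=\dim W$ and $w=e^{a\cdot s}u$. Then $w$ grows at most polynomially in $s$, and
\[
(\Delta_Y+E(D_s))w=0,\qquad E(\xi)=E+(i\xi-a)\cdot(i\xi-a).
\]
For $0<\beta<1$, let $\mathcal H_\beta=L^2(W,\langle\beta s\rangle^{-2A}ds)$ with $A$ large and fixed. Take $\chi\in C_c^\infty(W)$ whose integer translates sum to one. Split $w$ into the pieces $\chi((D_s-\xi)/\beta)w$, with $\xi\in\beta\mathbb Z^k$.

For some $X_0\in Y$, the function $w(\cdot,X_0)$ has nonzero pairing with a Schwartz function whose Fourier transform has compact support. Only $O(\beta^{-k})$ pieces contribute to this pairing. So there is a piece $w_\beta$, with $\xi=\xi_\beta$ bounded, such that
\begin{equation}\label{piece}
\|w_\beta(X_0)\|_{\mathcal H_\beta}\ge\beta^k/C,\qquad\|w_\beta(X)\|_{\mathcal H_\beta}\le C\beta^{-A}\langle X\rangle^Ce^{-q_0\cdot X}.
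\end{equation}
The second bound holds because, by scaling and modulation, smooth multipliers localized at the scale $\beta$ are uniformly bounded on $\mathcal H_\beta$. For the same reason,
\begin{equation}\label{bern}
\|(\Delta_Y+E(\xi_\beta))w_\beta\|_{\mathcal H_\beta}\le C\beta\|w_\beta\|_{\mathcal H_\beta}\quad\text{on }Y.
\end{equation}
Let $\beta\to0$ along a sequence with $E(\xi_\beta)\to E'$.

We now choose $q_1$. For fixed $\alpha\in\R$, the vectors $\alpha X+tN$ with $X\in Y_\infty$, $|X|=1$, $N\in\cN(X)$ and $t>0$ form a null set. Indeed, let $\pi$ be the nearest point map onto $\mathcal C_\infty$, which is Lipschitz and homogeneous. The vector equals $(\alpha+1)\pi(z)-z$ with $z=X-tN$, and $z$ lies in the null set $\{|\pi|=1\}$. So we can choose $q_1$ in the ball above such that \eqref{crit} never holds for $q_1,\rho_1,E'$.

Let $X_\beta$ maximize $e^\Phi\|w_\beta\|_{\mathcal H_\beta}$. By \eqref{room} and \eqref{piece}, $|X_\beta|\le C\log(1/\beta)$. Suppose that $|X_\beta|\to\infty$, and rescale by $\tau=|X_\beta|$. Then \eqref{bern} implies \eqref{approx}, and the resulting profile contradicts Lemma \ref{infinity}. Thus $X_\beta$ stays bounded. The scalar functions $\langle w_\beta(X),w_\beta(X_\beta)\rangle/\|w_\beta(X_\beta)\|^2$ then converge to a function $v\ne0$ satisfying \eqref{reduced}.

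From now on we write $E$ for $E'$, and put
\[
\rho(q)=\liminf_{|X|\to\infty}\frac{-\log|v(X)|-q\cdot X}{|X|}.
\]
Then $\rho(q_1)>0$. Either $\rho\equiv+\infty$, or $\rho$ is finite, concave and Lipschitz.

\emph{Step 2: $\rho$ is finite.} The constant sequence $u_j=v$, with any $\tau_j\to\infty$, defines a profile of energy zero with $Z(\psi)=\operatorname{supp}v$. By Lemma \ref{hopf}, $\operatorname{supp}v=Y$.

Suppose that $\rho\equiv+\infty$. Take an inward $q$ with $|q|\le1/2$, and let $X_j$ maximize $|v|e^{j(q\cdot X+|X|)}$. Then $|X_j|\to\infty$. Rescale by $|X_j|$ and take $\tau_j=j|X_j|$. This gives a profile of energy zero to which Lemma \ref{infinity} applies with $\rho=1$. By \eqref{crit}, $q\cdot X=-1$ for a unit vector $X$, which is impossible.

\emph{Step 3: the decay rate.} The set $\Omega$ of inward $q$ with $\rho(q)>0$ is open and nonempty. For $q\in\Omega$, choose points $X_j$ realizing the lower limit that defines $\rho(q)$, with $X_j/|X_j|\to X(q)$. Rescaling by $\tau_j=|X_j|$ gives a profile with $\psi+q\cdot X+\rho(q)|X|\le0$ and equality at $X(q)$. So \eqref{crit} holds with $X=X(q)$ and $\rho=\rho(q)$. The same points show that
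\begin{equation}\label{super}
\rho(q')\le\rho(q)-(q'-q)\cdot X(q)\quad\text{for all }q'.
\end{equation}

Let $\Omega_-$ be the set of $q\in\Omega$ for which \eqref{crit} holds with the minus sign. For such $q$, the coefficient of $X(q)$ is negative. Hence $X(q)$ is the unique minimizer of $q\cdot X$ among unit vectors of $\mathcal C_\infty$. For $q,q'\in\Omega_-$ this gives
\[
(q'-q)\cdot(X(q')-X(q))\le0,
\]
with equality only if $X(q')=X(q)$. But \eqref{super} gives the opposite inequality. So $X(q)$, and with it the unique normal $N$, is constant on $\Omega_-$. Thus $\Omega_-$ lies in a two-dimensional subspace of $\R^{m+1}$.

Since $m\ge2$, there is $q\in\Omega$ outside this subspace. In particular $\rho_E>0$. Put $r(t)=\rho(tq)$, and let $(t_0,1]$ be the largest subinterval of $(0,1]$ ending at $1$ on which $r>0$. On this interval \eqref{crit} holds with the plus sign, so
\[
r(t)+tq\cdot X(tq)=\rho_E.
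\]
By \eqref{super}, $r'(t)=-q\cdot X(tq)$ almost everywhere. Thus $r-tr'=\rho_E$, and $r(t)=(1-t)\rho_E+t\,r(1)$. It follows that $t_0=0$ and $\rho(0)=\rho_E>0$.

Therefore $v$ decays exponentially and belongs to $H^1(Y)$. Testing the equation with $\bar v$ gives $E\ge0$. This contradicts $\rho_E>0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Suppose that the theorem is false. Then for each $j\ge2$ there are $f_j$ and $u_j$ violating \eqref{three} with $C=j$ and $\alpha=1/j$. We may assume that $f_j$ converges and that $\sup_{|x|<3}|u_j|=1$. Put
\[
a_j=-\log\sup_{|x|<1}|u_j|,\qquad b_j=-\log\sup_{|x|<2}|u_j|,\qquad\tau_j=\sqrt j\,(b_j+\log j).
\]
Then $a_j>j(b_j+\log j)$, so $a_j/\tau_j\to\infty$ and $b_j/\tau_j\to0$. We obtain a profile $\psi\le0$ of energy zero over $\{|x|<3\}$. The set $Z=Z(\psi)$ is nonempty and does not meet $\{|x|<1\}$. By Lemma \ref{hopf}, every point of $Z$ has rank at least two.

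Take a point $P$ strictly above the limit graph and close to a point of $Z$. Let $X_1$ be a point of $Z$ nearest to $P$. By (D) we may assume that $\psi(X_1)=0$. Then $\psi-|X-P|^2$ has a local maximum at $X_1$, and $P-X_1$ is inward at $X_1$. By Proposition \ref{liouville} and Lemma \ref{smooth}, the point $X_1$ has rank zero. This is a contradiction. \qed

\section{Proof of Theorem \ref{brief}}\label{s:brief}

We begin with \eqref{spec}. The function $U(s)=\cosh(s\sqrt{-\Delta})\phi$ is entire in $s$, and $\|U(s)\|_{L^2}\le e^{\lambda|s|}\|\phi\|_{L^2}$. Let $\cO'=\Sigma\cap B(X_0,r/2)$. Finite speed of propagation gives
\[
\|U(it)\|_{L^2(\cO')}\le\|\phi\|_{L^2(\cO)},\qquad-r/2\le t\le r/2.
\]
Apply the two constants theorem to the subharmonic function $\log\|U(s)\|_{L^2(\cO')}$ on a slit disc. For some $\beta=\beta(r)\in(0,1)$ we get
\begin{equation}\label{twoconst}
\|U(s)\|_{L^2(\cO')}\le e^{C\lambda}\|\phi\|_{L^2(\cO)}^\beta\|\phi\|_{L^2}^{1-\beta},\qquad-3\le s\le3.
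\end{equation}

For real $s$, the function $U$ is harmonic on the convex hypersurface $\Sigma\times\R$. By \eqref{radii}, $\Sigma$ is bi-Lipschitz to the sphere, and $\Sigma\times\R$ is a Lipschitz graph over a ball of fixed radius near each point. The constants depend only on $n$ and $R$. Iterating Theorem \ref{main} along chains of balls of bounded length, and using local boundedness, we obtain
\[
\sup_{\Sigma}|\phi|\le C\|U\|_{L^2(\cO'\times(-3,3))}^{\alpha'}\|U\|_{L^2(\Sigma\times(-3,3))}^{1-\alpha'},
\]
with $C$ and $\alpha'>0$ depending only on $n,R,r$. With \eqref{twoconst} this gives
\[
\|\phi\|_{L^2}\le Ce^{C\lambda}\|\phi\|_{L^2(\cO)}^{\alpha'\beta}\|\phi\|_{L^2}^{1-\alpha'\beta},
\]
which is \eqref{spec}.

For any nonnegative self-adjoint operator, \eqref{spec} implies null controllability at cost $Ce^{C/T}$, with a constant depending only on the one in \eqref{spec} \cite{Mi}. This proves the second assertion.

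We turn to \eqref{decay}. Splitting a function $v$ spectrally at $\lambda^2+1$ and using \eqref{spec} gives
\[
\|v\|_{L^2}\le Ce^{C|\lambda|}\big(\|(\Delta+\lambda^2)v\|_{L^2}+\|v\|_{L^2(\cO)}\big),\qquad\lambda\in\R.
\]
If $(-\Delta-\lambda^2+i\lambda a)v=F$, then $|\lambda|\,\|\sqrt a\,v\|_{L^2}^2\le\|F\|_{L^2}\|v\|_{L^2}$. So this operator is injective for real $\lambda\ne0$, and $\|v\|_{L^2}\le Ce^{C|\lambda|}\|F\|_{L^2}$ for $|\lambda|\ge1$.

The operator $\mathcal A(u_0,u_1)=(u_1,\Delta u_0-au_1)$ generates a contraction semigroup on $(H^1/\C)\times L^2$ and has compact resolvent. It is injective because $\int a>0$. Hence it has no spectrum on $i\R$, and $\|(\mathcal A-i\lambda)^{-1}\|\le Ce^{C|\lambda|}$. For a bounded semigroup, these two properties imply $\|e^{t\mathcal A}\mathcal A^{-1}\|\le C'/\log(2+t)$ \cite{Bu,BD}. This is \eqref{decay}. \qed

\section{Carleman estimate at a contact point}\label{s:carleman}

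In this section we prove Lemma \ref{contact}.

\subsection{Construction of the weight}

Let $F$ be a Lipschitz convex function on $\R^n$, let $\mu$ be a finite measure of compact support, and let $p=2n+8$. For affine functions $\ell\le F$, put
\[
V(\ell)=\int_{\R^n}e^{-(F-\ell)/p}\,dx,\qquad J(\ell)=V(\ell)^{-p}\int e^{2\ell}\,d\mu.
\]
Adding a positive constant to $\ell$ increases $J$. If $\inf(F-\ell)=0$, then
\begin{equation}\label{Vlow}
V(\ell)\ge C^{-1}(\operatorname{Lip}F)^{-n}.
\end{equation}
In particular, $\sup J<\infty$.

\begin{lemma}\label{conc}
Suppose that $G=F-\ell$ has infimum zero and $J(\ell)\ge\frac12\sup J>0$. Let $\nu$ be the probability measure proportional to $e^{2\ell}\mu$. For every $M\ge p$, the set $K_M=\{G<M\}$ is bounded, and
\[
\nu\big(\R^n\setminus(1-\delta)K_M\big)\le C_n\delta^5,\qquad\delta=M^{-2n}.
\]
\end{lemma}

\begin{proof}
Since $V(\ell)<\infty$, the open convex set $K_M$ has finite volume, so it is bounded. After an affine change of variables, its John ellipsoid is the unit ball. Convexity gives
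\[
V(\ell)\ge e^{-1}|K_p|\ge C^{-1}M^{-n},\qquad G(x)/p\ge|x|/(2n)-2.
\]
Let $\lambda\le G$ be affine. Then $G-\lambda/2\ge(G+|\lambda|)/4$, so $V(\ell+\lambda/2)\le C\min(1,|\nabla\lambda|^{-1})$. From $J(\ell+\lambda/2)\le2J(\ell)$ we deduce
\begin{equation}\label{tail}
\int e^\lambda\,d\nu\le C\big(M^n\min(1,|\nabla\lambda|^{-1})\big)^p.
\end{equation}

For a unit vector $\theta$, put $H=\sup_{K_M}\theta\cdot x$ and $P_\theta=\{\theta\cdot x\ge H-3n\delta\}$. The convex function $t\mapsto\min\{G(x):\theta\cdot x=t\}$ equals $M$ at $t=H$ and is smaller just to the left. So for some $s>0$,
\[
\lambda_0=M+s(\theta\cdot x-H)\le G.
\]
If $s\le1/\delta$, take $\lambda=\lambda_0$ in \eqref{tail}. This gives $\nu(P_\theta)\le CM^{np}e^{-M}$. If $s>1/\delta$, take $\lambda=\lambda_0/(\delta s)$, which lies below $G$ because $G\ge0$. This gives $\nu(P_\theta)\le C(M^n\delta)^p$. In both cases $\nu(P_\theta)\le C\delta^{p/2}$.

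As $\theta$ runs over a $\delta$-net of the sphere, the half-spaces $P_\theta$ cover the complement of $(1-\delta)K_M$. The net has at most $C\delta^{1-n}$ elements, and $p/2+1-n=5$.
\end{proof}

\subsection{The constant coefficient problem}

Let $K\subset\R^n$ be bounded, open and convex. Choose coordinates $y$ in which its John ellipsoid is centered at the origin, with semi-axes $w_1\le\dots\le w_n$ along the coordinate axes. Assume $w_1\ge1$.

Let $\eta\in\R^n$ and $E\in\C$ satisfy $|\eta|,|E|\le A$. Put $P(\zeta)=\zeta\cdot\zeta+E$, and suppose that, for some $\pi_0\in(0,1]$,
\begin{equation}\label{pi0}
|P(\zeta)|+\sum_i|\zeta_i|/w_i\ge\pi_0\quad\text{for all }\zeta\in\eta+i\R^n.
\end{equation}
Let $\|z\|_0$ be the $L^2$ norm of $e^{-\eta\cdot y}z$ on the box $\prod_i[-nw_i,nw_i]\supset K$, and let $\|z\|_1=\|z\|_0+\|\nabla z\|_0$. Functions may take values in a Hilbert space.

\begin{lemma}\label{solve}
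Let $e^{-\eta\cdot y}k$ be a finite Fourier sum on the box. There is a smooth solution of $(\Delta+E)z=k$, with the flat Laplacian, such that
\[
(\pi_0+w_1^{-2})\|z\|_1+\sum_iw_i^{-1}\|\partial_iz\|_1\le C(n,A)\|k\|_0.
\]
\end{lemma}

\begin{proof}
Write $k=\sum k_\zeta e^{\zeta\cdot y}$ with $\re\zeta=\eta$, and put
\[
\Pi(\zeta)=|P(\zeta)|+\sum_i|\zeta_i|/w_i+w_1^{-2}.
\]
For each $\zeta$, choose $l$ maximizing $|\zeta_l|/w_l+w_l^{-2}$. With $\mathbf e_l$ the $l$-th coordinate vector,
\[
P(\zeta+t\mathbf e_l/w_l)=P(\zeta)+2t\zeta_l/w_l+t^2/w_l^2.
\]
One of the circles $|t|=r$, with $r\in\{1,2,3\}$, has distance at least $1/2$ from both roots. On this circle the polynomial has modulus at least $\Pi(\zeta)/C$. Define
\[
z=\sum_\zeta\frac{k_\zeta}{2\pi}\int_0^{2\pi}\frac{e^{\zeta'\cdot y}}{P(\zeta')}\,d\theta,\qquad\zeta'=\zeta+re^{i\theta}\mathbf e_l/w_l.
\]
The mean value property gives $(\Delta+E)z=k$. Moreover,
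\[
\Big(\pi_0+w_1^{-2}+\sum_i|\zeta_i'|/w_i\Big)(1+|\zeta'|)\le C\,\Pi(\zeta).
\]
For bounded $\zeta$ this follows from \eqref{pi0}, and for large $\zeta$ from $|P(\zeta)|\ge|\zeta|^2/2$. Finally, $e^{(\zeta'-\zeta)\cdot y}$ is bounded on the box. Group the terms according to the $3n$ values of $(l,r)$, and apply Parseval's identity for each $\theta$.
\end{proof}

\subsection{Estimate on a wide convex set}

Keep the preceding notation. Let $h$ be convex on $K$ with $0\le h\le H$, and let $\Delta_g$ be the Laplacian of its graph. Let $\phi=\eta\cdot y+b$ with $b$ smooth and real.

\begin{lemma}\label{wide}
There are $\sigma,C>0$, depending only on $n$ and $A$, with the following property. Let $0<\delta<1/2$, and let $w_1$ be sufficiently large in terms of $n,A,H,\delta$. Suppose that $u\in H^1(K)$ and that, on $K$,
\[
|\nabla b|+|\nabla^2b|\le\sigma\pi_0,\qquad|(\Delta_g+E)u|\le\sigma\pi_0|u|.
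\]
Then
\[
\|e^\phi u\|_{L^2(K)}\le C\delta^{-2}\|e^\phi u\|_{L^2(K\setminus(1-\delta)K)}.
\]
\end{lemma}

\begin{proof}
Constants $C_*$ may depend also on $H$ and $\delta$. On $K_1=(1-\delta/4)K$, convexity gives $|\partial_ih|\le C_*/w_i$. With $\gamma=(1+|\nabla h|^2)^{1/2}$, we have there
\begin{equation}\label{metric}
|g^{il}-\delta_{il}|=\gamma^{-2}|\partial_ih\,\partial_lh|\le\frac{C_*}{w_1w_i}.
\end{equation}
If $h$ is smooth, then $\gamma\Delta_gy_i=-\mathsf H\,\partial_ih$, where $\mathsf H=\dv(\nabla h/\gamma)\ge0$. For $\varphi$ compactly supported in $K_1$, integration by parts gives $\int|\varphi|\mathsf H\le\sup_{K_1}|\nabla h|\int|\nabla\varphi|$. Therefore
\begin{equation}\label{mean}
\Big|\int\langle d\varphi,dy_i\rangle_g\,\gamma\,dy\Big|\le\frac{C_*}{w_1w_i}\int|\nabla\varphi|\,dy.
\end{equation}
By mollification, \eqref{mean} holds for all convex $h$ and all $\varphi\in W^{1,1}$ with compact support in $K_1$.

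Choose a cutoff $\chi$ equal to one on $(1-\delta)K$ and supported in $(1-\delta/2)K$, with $|\partial^\alpha\chi|\le C\prod_i(\delta w_i)^{-\alpha_i}$ for $|\alpha|\le2$. Take $k,z$ as in Lemma \ref{solve}, with values in the dual of the target space of $u$. Put $\Psi=e^b\chi z$. Then
\[
\langle du,d\Psi\rangle_g=\sum_i\langle d(u\,\partial_i\Psi),dy_i\rangle_g-u\sum_{i,l}g^{il}\partial_i\partial_l\Psi.
\]
Lemma \ref{solve} gives $\pi_0\|e^{-\phi}\Psi\|_{L^2}\le C\|k\|_0$ and
\[
\sum_iw_i^{-1}\big(\|e^{-\phi}\partial_i\Psi\|_{L^2}+\|e^{-\phi}\nabla\partial_i\Psi\|_{L^2}\big)\le C_*\|k\|_0.
\]
Caccioppoli's inequality bounds the $L^2$ norm of $e^\phi\nabla u$ on $\operatorname{supp}\chi$ by $C\|e^\phi u\|_{L^2(K)}$. Testing the equation with $\Psi$ and using \eqref{metric} and \eqref{mean}, we find
\[
\Big|\int u\,(\Delta+E)\Psi\;\gamma\,dy\Big|\le(C\sigma+C_*/w_1)\|e^\phi u\|_{L^2(K)}\|k\|_0,
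\]
where $\Delta$ is the flat Laplacian. On the other hand,
\[
(\Delta+E)\Psi=e^b\chi k+e^b[\Delta,\chi]z+[\Delta,e^b](\chi z).
\]
After multiplication by $e^{-\phi}$, the last two terms have $L^2$ norms at most $C\delta^{-2}\|k\|_0$ and $C\sigma\|k\|_0$. The first of them vanishes on $(1-\delta)K$. The admissible $k$ are dense, so by duality
\[
\|e^\phi\chi u\|_{L^2}\le C\delta^{-2}\|e^\phi u\|_{L^2(K\setminus(1-\delta)K)}+(C\sigma+C_*/w_1)\|e^\phi u\|_{L^2(K)}.
\]
For small $\sigma$ and large $w_1$, the last term can be absorbed.
\end{proof}

\subsection{Proof of Lemma \ref{contact}}

We choose a small $\kappa$, then a large $M$, then a small $\ep$, all depending only on $n$ and $c$. Constants $C$ depend only on $n$, $c$ and $\kappa$. The symbol $o(1)$ refers to $j\to\infty$, and we often omit the index $j$.

Take $q/|q|$ as the vertical direction. Over a small closed ball $B\subset\R^n$ about the origin, $\Sigma_j$ is the graph of an $L$-Lipschitz convex function $f$, where $L=2c^{-2}$. In case (ii), define $\omega$ on $\Sigma_j$ by means of points $P_j\to P$. We regard $X$ and $\omega$ as functions of $x\in B$. Since $\psi(0)=0$, we may assume that $|u_j(x_j')|=e^{o(\tau_j)}$ for some $x_j'\to0$.

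\subsubsection{Selection of a convex set}

Put
\[
\Theta=\kappa X_{n+1}+\kappa^2\omega+Q(X,\omega)+\ep|X|^2,\qquad\Phi=q\cdot X+\omega+Q(X,\omega)-2\ep|X|^2.
\]
Fix an interior point $x_*$ of $B$, and mark values at $x_*$ by a star. By Lemma \ref{dist}, the function $\tilde\omega=\omega+Lf+(1+L^2)\ep|x-x_*|^2$ is convex. Expanding in the variables $(X,\omega)$ gives
\[
\Theta=(\text{affine in }x)+a_1f+a_2\tilde\omega+\mathcal R.
\]
If $\kappa$ is small, and $B$ is then shrunk, we have $a_1\ge\kappa/2$, $a_2\ge\kappa^2/2$, and
\[
Q(X-X_*,\omega-\omega_*)+\tfrac\ep2|X-X_*|^2\le\mathcal R=O(|x-x_*|^2).
\]
Thus $\Theta$ has a supporting affine function at each interior point, so it is convex. By the sum rule for subgradients, every supporting affine function $\ell_\Theta$ at $x_*$ satisfies
\begin{equation}\label{bregman}
(f-\ell_f)+|\omega-\ell_\omega|+Q(X-X_*,\omega-\omega_*)+\ep|X-X_*|^2\le C(\Theta-\ell_\Theta)\quad\text{on }B.
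\end{equation}
Here $\ell_f$ is an affine function supporting $f$ at $x_*$, and $\ell_\omega$ is affine with bounded slope. In case (i) we take $\ell_\omega=0$. We may also assume that $\Theta$ is $c/4$-Lipschitz. Extend it to a convex function on $\R^n$ with the same Lipschitz constant.

Apply Lemma \ref{conc} with
\[
F=\tau\Theta,\qquad d\mu=|u|^2e^{2\tau(\Phi-\Theta)}\mathbf 1_B\,dx.
\]
An affine function supporting $F$ at $x_j'$ has $J\ge e^{o(\tau)}$, by \eqref{bregman} and local boundedness at the scale $1/\tau$. By \eqref{Vlow}, the selected $\ell$ therefore has $\int e^{2\ell}d\mu\ge e^{o(\tau)}$. On the other hand, \eqref{touch} says that $\psi+\Phi\le-\ep|X|^2$. Hence $\nu$ converges to the point mass at the origin.

Fix $M_0=M_0(n)$ with $\nu(K_{M_0})\ge3/4$, and let $M\ge M_0+3$. Since $\Theta$ is uniformly convex on $B$, the sets $K_M$ shrink to the origin. From now on $x_*$ is the minimum point of $G=F-\ell$, and $N_j$ is the upward unit normal of the graph of $\ell_f$. We may assume that $N_j\to N\in\cN(0)$.

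Translate $X_*$ to the origin and dilate by $\tau$. Rescale $\omega$ as a length, and normalize it to vanish at the origin. After multiplying $u$ by a constant, we have $|(\Delta+E_j)u|\le o(\tau^{-1/2})|u|$ and
\[
d\nu=|u|^2e^{2\phi}\,dx,\qquad\phi=q_j^*\cdot X+(1-\kappa^2)\omega-3\ep|X|^2/\tau,
\]
on the dilated ball. Here $q_j^*\to\tilde q$ and $|\tilde q-q|\le c/2$. Inequality \eqref{bregman} becomes
\begin{equation}\label{scaled}
N_j\cdot X+|\omega-\ell_\omega|+\big(Q(X,\omega)+\ep|X|^2\big)/\tau\le CG,
\end{equation}
in which every term is nonnegative.

\subsubsection{The set is wide}

The integral of $\nu(B(x,1))$ over $x\in K_{M_0}+B(0,1)$ is at least $1/C$. Also $\iint\langle x-x'\rangle^{-n-1}d\nu(x')\,dx\le C$. So for some $x\in K_{M_0}+B(0,1)$,
\[
\int\langle x-x'\rangle^{-n-1}\,d\nu(x')\le C\,\nu(B(x,1)).
\]
Let $x_j$ maximize $e^\phi|u|$ on $\overline{B(x,1)}$, and let $X_j$ be the point above it. Local boundedness gives
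\begin{equation}\label{tempered}
e^\phi|u|\le C\langle X-X_j\rangle^n\,(e^\phi|u|)(X_j)
\end{equation}
over half of the dilated ball. In case (i), \eqref{scaled} gives (b), and \eqref{tempered} gives (c) once the quadratic term is recentered at $X_j$.

Translate $X_j$ to the origin and pass to the limit in $\langle u,u(X_j)\rangle/|u(X_j)|^2$. We obtain a nonzero solution of $(\Delta+E)u_\infty=0$ on a convex graph whose normals lie in $\cN(0)$. The vector $\tilde q$ is inward for this graph, and
\[
|u_\infty|\le C\langle X\rangle^ne^{-\tilde q\cdot X-(1-\kappa^2)\omega_\infty}.
\]
In case (i), $\omega_\infty=0$, and $(\mathrm L_m)$ shows that the graph is a hyperplane. This proves (a). In case (ii), $\omega_\infty$ is convex along geodesics by Lemma \ref{dist}. Lemma \ref{rankone} then shows that the graph is a hyperplane and that $\omega_\infty$ is affine.

In both cases $G(x_j+\cdot)$ converges locally uniformly to a nonnegative affine function, which must be constant. Since $G(x_j)\le M_0+2<M$, the inradius of $K_M$ tends to infinity.

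\subsubsection{Passage to the supporting hyperplane}

Return to the coordinates of \eqref{scaled}. Let $T=N_j^\perp$, $\delta=M^{-2n}$, and
\[
K=\{(x,\ell_f(x)):x\in K_M\}\subset T,\qquad K'=(1-\delta/4)K.
\]
We use the following observation several times. A convex function bounded by $CM$ on a convex set whose inradius tends to infinity has gradient $o(1)$ on each fixed smaller dilate.

Let $y$ be the orthogonal projection of $X$ onto $T$. On $(1-\delta/8)K_M$, the difference $y-(x,\ell_f(x))$ is $O(G)$ and has Lipschitz constant $o(1)$. So a piece of the hypersurface is the graph over $K'$ of the convex function $h=N_j\cdot X$, with $0\le h\le CM$ and $|\nabla h|=o(1)$. Points with $x\in(1-\delta)K_M$ have $y\in(1-\delta/2)K\subset(1-\delta/4)K'$.

By \eqref{scaled}, $\omega=\vartheta_j\cdot y+O(G)$ with $T\ni\vartheta_j\to\vartheta$. In case (i), $\vartheta=0$. In case (ii), Lemma \ref{dist} shows that $\omega+o(1)h+2\ep|y|^2/\tau$ is convex on $K'$. By the observation, $\nabla\omega=\vartheta_j+o(1)$ near the center of $K'$. Since $|d\omega|_g=1$ almost everywhere, $|\vartheta|=1$.

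Next consider
\[
\phi_1=\phi+\ep(5|y|^2+3h^2)/\tau=(q_j^*)_{N_j}\cdot y+(q_j^*\cdot N_j)h+(1-\kappa^2)\omega+2\ep|y|^2/\tau.
\]
Since $q_j^*\cdot N_j\ge c/3$, Lemma \ref{dist} shows that $\phi_1$ is convex on $K'$. It differs by $O(G)$ from a linear function whose slope converges to
\[
\eta=\tilde q_N+(1-\kappa^2)\vartheta,\qquad\text{and}\qquad|\eta-q_N-\vartheta|\le c.
\]

Let $\nu'$ be the normalized restriction of $\nu$ to $K_{M_0}\cap(1-\delta)K_M$. For large $M$, this set has $\nu$-measure at least $1/2$. Let $y_0\in(1-\delta/2)K$ be the mean of $y$ with respect to $\nu'$. The point $x$ corresponding to $y_0$ is within distance $C$ of the convex set $K_{M_0}$, so $G\le C$ there.

Let $\ell_1$ be an affine function supporting $\phi_1$ at $y_0$. By the observation, its slope $\eta_j$ converges to $\eta$. Also $\phi_1-\ell_1\ge0$, and
\[
\int(\phi_1-\ell_1)\,d\nu'=\int\phi_1\,d\nu'-\phi_1(y_0)\le C.
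\]
Put $\phi_0=\ell_1-5\ep|y|^2/\tau$, so that $\phi-\phi_0=\phi_1-\ell_1+o(1)$. Jensen's inequality and Lemma \ref{conc} give
\begin{equation}\label{masses}
\int_{K'}e^{2\phi_0}|u|^2\,dy\ge\frac1C,\qquad\int_{K'\setminus(1-\delta/4)K'}e^{2\phi_0}|u|^2\,dy\le C\delta^5.
\end{equation}
These constants are independent of $M$ and $\ep$.

\subsubsection{Conclusion}

Suppose that the second inequality in \eqref{char} fails for every $\zeta\in\eta+iN^\perp$. Then, for large $j$,
\[
|\zeta\cdot\zeta+E_j|+Q(\zeta,\vartheta_j\cdot\zeta)\ge c/2\quad\text{for all }\zeta\in\eta_j+iT.
\]
By \eqref{scaled}, $Q(y,\vartheta_j\cdot y)\le CM\tau$ on $K'$ for large $j$. Each semi-axis of the John ellipsoid of $K'$ is a difference of two points of $\overline{K'}$. In the corresponding coordinates, therefore,
\[
Q(\zeta,\vartheta_j\cdot\zeta)^{1/2}\le C(M\tau)^{1/2}\sum_i|\zeta_i|/w_i.
\]
So \eqref{pi0} holds with $\pi_0=C^{-1}(M\tau)^{-1/2}$.

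By \eqref{scaled} again, $\ep|y|^2\le CM\tau$ on $K'$. Hence $b=\phi_0-\eta_j\cdot y$ satisfies
\[
|\nabla b|+|\nabla^2b|\le C(\ep M/\tau)^{1/2}\le CM\sqrt\ep\,\pi_0.
\]
If $CM\sqrt\ep\le\sigma$, then Lemma \ref{wide} applies on $K'$ for large $j$, with $\delta/4$ in place of $\delta$. Together with \eqref{masses}, it gives $1\le C\delta=CM^{-2n}$. Choose $M$ so large that this is false, and then choose $\ep$ with $CM\sqrt\ep\le\sigma$. The contradiction proves \eqref{char}. \qed

\appendix

\section{Useful facts}\label{app}

Let $\Sigma_j\to\Sigma$ and $\Sigma_j\ni X_j\to X$. Limits of normals at $X_j$ belong to $\cN(X)$. Hence, near $X$, the $\Sigma_j$ are uniformly Lipschitz graphs in any direction that is inward at $X$. If $r_j\to0$, a subsequence of $(\Sigma_j-X_j)/r_j$ converges to a convex graph whose normals all lie in $\cN(X)$.

On a Lipschitz graph, the Laplacian is a uniformly elliptic operator in divergence form. Solutions of $|\Delta u|\le A|u|$ therefore obey Caccioppoli's inequality, local boundedness, and H\"older estimates on unit balls \cite[Chapter 8]{GT}. For functions with values in a Hilbert space, apply local boundedness to the subsolution $|u|$, and the H\"older estimate to the scalar components. Gradients of convergent convex functions converge almost everywhere. So locally bounded scalar solutions on $\Sigma_j$ converge, along a subsequence, to a solution on $\Sigma$.

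\begin{lemma}\label{dist}
Let $\Sigma$ be a convex hypersurface, and let $\omega$ differ from $-d(P,\cdot)$ by a constant. On the set where $d(P,\cdot)\ge1/(2\ep)$, we have $\omega''\ge-2\ep$ along unit speed geodesics. If a piece of this set is the graph of an $L$-Lipschitz convex function $h$ over an open convex set, then $\omega+Lh+(1+L^2)\ep|x|^2$ is convex there.
\end{lemma}

\begin{proof}
Intrinsic distances converge when convex hypersurfaces converge \cite[Section 10.2]{BBI}, and convex hypersurfaces have nonnegative curvature in the sense of Alexandrov. The first assertion is then the comparison theorem.

For the second, we may assume by approximation that $\Sigma$ is smooth. In the sense of distributions, $\nabla_g^2\omega\ge-2\ep g$. The coordinate Hessian therefore satisfies
\[
D^2\omega=\nabla_g^2\omega+\langle dh,d\omega\rangle_g\,D^2h\ge-2\ep(1+L^2)I-L\,D^2h.\qedhere
\]
\end{proof}

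\end{document}
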